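\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RP}{\mathbb{RP}^2}

\begin{document}
\title{A short proof of the upper bound for the first eigenvalue on non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karpukhin~\cite{Karpukhin} showed that on a non-orientable surface of genus $\gamma$ the product of the area and the first Laplace eigenvalue is at most $16\pi\left[\frac{\gamma+3}{2}\right]$. We give a direct proof, in which the test function is the weighted squared modulus of a random meromorphic function. It needs no conformal volume, no balancing of a centre of mass and no Brill--Noether theory. It also lowers $16\pi$ to $12\pi$, which is sharp for the projective plane.
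\end{abstract}

\section{Introduction and main results}

Throughout, $(M,h)$ is a closed connected surface with a smooth Riemannian metric, and $\Delta=-\operatorname{div}\nabla$ is its Laplacian. We write $\lambda_1(M,h)$ for the smallest positive eigenvalue of $\Delta$ and study the scale-invariant quantity
$$
\Lambda_1(M,h)=\lambda_1(M,h)\,\mathrm{Area}_h(M).
$$

When $M$ is orientable of genus $\gamma$, the Yang--Yau inequality~\cite{YY}, in the form noted by El~Soufi and Ilias~\cite{EI}, states that $\Lambda_1(M,h)\leqslant 8\pi\left[\frac{\gamma+3}{2}\right]$, where the brackets denote the integer part. When $M$ is non-orientable, its genus $\gamma$ will mean the genus of the orientation cover. Correcting and improving an argument of Li and Yau~\cite{LY}, Karpukhin~\cite[Theorem~1]{Karpukhin} proved that in this case
\begin{equation}
\label{K}
\Lambda_1(M,h)\leqslant 16\pi\left[\frac{\gamma+3}{2}\right].
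\end{equation}
His proof starts from a meromorphic function of degree at most $\left[\frac{\gamma+3}{2}\right]$ on the cover, supplied by Brill--Noether theory. A case analysis turns it into an equivariant map to the sphere. The metric is then pushed forward to a singular metric on a disk or on $\RP$, where conformal volume estimates apply. Building on this argument, Kokarev~\cite{Kokarev} derived~\eqref{K} from a bound on the weakly conformal volume of $M$. Both proofs ultimately obtain their test functions from Hersch's balancing lemma~\cite{Hersch}.

We give a shorter proof of~\eqref{K}, which also yields a better constant.

\begin{theorem}
\label{MainTheorem}
Every closed non-orientable Riemannian surface $(M,h)$ of genus $\gamma\geqslant 0$ satisfies
$$
\Lambda_1(M,h)\leqslant 12\pi\left[\frac{\gamma+3}{2}\right].
$$
\end{theorem}

The idea is to use non-negative test functions $f$ such that $\Delta\log f$ is constant away from the zeros of $f$. One integration by parts gives the exact value of $\int|\nabla f|^2/\int f^2$. It remains to find such a function which is not too close to a constant, and a random one will do. Apart from the variational principle, we use only the existence of the Green function and Riemann's inequality $\dim L(D)\geqslant\deg D-\gamma+1$.

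For $\gamma=0$ Theorem~\ref{MainTheorem} is the sharp inequality of Li and Yau~\cite{LY} on $\RP$. For $\gamma=2^n-2$ it is stated in a remark of~\cite{Karpukhin}, conditionally on a communication of Coppens. To our knowledge it is new in general. For $\gamma=2$, hyperellipticity gives the better bound $16\pi$, see~\cite[Theorem~2]{Karpukhin}; we do not reprove that separate result.

The method has several relatives. In geometric terms, our test functions are squared norms of holomorphic sections of a line bundle of constant curvature. Holomorphic sections were used, together with a balancing argument, by Bourguignon, Li and Yau~\cite{BLY}. Closest to our approach is the work of Yuan~\cite{Yuan} on K\"ahler manifolds. It also uses a constant curvature normalization in place of balancing, and passes from sections to functions by Kato's inequality and a comparison theorem of Bordoni~\cite{Bordoni}, which goes back to Gallot and Meyer~\cite{GM}. On hyperbolic surfaces, Kravchuk, Maz\'a\v{c} and Pal~\cite{KMP} and Bonifacio~\cite{Bonifacio} bound $\lambda_1$ through identities for quartic integrals of holomorphic differentials. Our identity~\eqref{energy} is an elementary relation of the same kind, valid for any metric. No result of these papers is used below.

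Section~\ref{prelim} recalls the two classical ingredients and reduces Theorem~\ref{MainTheorem} to Proposition~\ref{prop}. The test functions are built in Section~\ref{test}, and the proposition is proved in Section~\ref{final}.

\section{Preliminaries}
\label{prelim}

From now on $M$ is non-orientable of genus $\gamma$. We will prove the following estimate.

\begin{proposition}
\label{prop}
If $k$ is an integer such that $m:=2k-\gamma+1\geqslant 3$, then
$$
\Lambda_1(M,h)\leqslant 4\pi k\,\frac{m}{m-2}.
$$
\end{proposition}

For $k=\left[\frac{\gamma+3}{2}\right]$ the number $m$ equals $3$ or $4$, so $\frac{m}{m-2}\leqslant 3$ and Theorem~\ref{MainTheorem} follows.

Fix $k$ and $m$ as in the proposition, and rescale $h$ so that $M$ has area $1$. All integrals are taken over $M$ with respect to the Riemannian measure. The orientation cover $\tilde M$, with the lifted conformal structure, is a compact Riemann surface of genus $\gamma$, and its deck involution $\sigma$ is antiholomorphic. Choose a point $p\in M$ and let $p_1,p_2\in\tilde M$ be its preimages. A holomorphic coordinate $z$ centred at $p_1$ also serves as a conformal coordinate on $M$ centred at $p$.

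Let $G$ be a Green function of $M$ with pole at $p$, that is, a real solution of $\Delta G=\delta_p-1$. It is smooth on $M\setminus\{p\}$, and
\begin{equation}
\label{green}
\Delta G=-1\ \text{ on } M\setminus\{p\},\qquad
G+\frac{1}{2\pi}\log|z|\ \text{ extends smoothly across } p.
\end{equation}

The second ingredient is a standard fact about real curves.

\begin{lemma}
\label{space}
There is an $m$-dimensional real vector space $V$ of meromorphic functions on $\tilde M$ such that every $s\in V$ satisfies $s\circ\sigma=\bar s$, is holomorphic away from $p_1,p_2$, and has poles of order at most $k$ at these points.
\end{lemma}

\begin{proof}
Let $L$ be the complex vector space of all meromorphic functions with at most these poles. Riemann's inequality (see~\cite[\S16]{Forster}) for the divisor $kp_1+kp_2$ gives $\dim_{\mathbb C}L\geqslant 2k-\gamma+1=m$. The map $s\mapsto s^*=\overline{s\circ\sigma}$ is a conjugate-linear involution of $L$. Its fixed elements span $L$ over $\mathbb C$, since
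$$
s=\frac{s+s^*}{2}+i\,\frac{s-s^*}{2i}.
$$
Hence they form a real vector space of dimension at least $m$.
\end{proof}

\section{Test functions}
\label{test}

For $s\in V$ the function $|s|^2$ is $\sigma$-invariant, so we may define on $M\setminus\{p\}$
$$
f_s=e^{-4\pi kG}\,|s|^2 .
$$

\begin{lemma}
\label{identity}
The function $f=f_s$ extends smoothly to $M$, and
\begin{equation}
\label{energy}
\int|\nabla f|^2=2\pi k\int f^2 .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{green}, near $p$ the function $f$ is a smooth multiple of $|z^ks|^2$. Since $z^ks$ is holomorphic, $f$ is smooth on $M$.

We may assume $s\neq0$. Away from $p$ and the finitely many zeros of $f$, the function $\log|s|^2$ is harmonic, and~\eqref{green} gives $\Delta\log f=4\pi k$. Multiplied by $f^2$, this equation reads
$$
f\Delta f+|\nabla f|^2=4\pi k f^2 .
$$
By continuity it holds on all of $M$. Integrating it and using $\int f\Delta f=\int|\nabla f|^2$, we get~\eqref{energy}.
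\end{proof}

\section{Proof of Proposition~\ref{prop}}
\label{final}

The variational principle, applied to $f_s-\int f_s$, and Lemma~\ref{identity} show that for every $s\in V$
\begin{equation}
\label{poincare}
\lambda_1\left(\int f_s^2-\Big(\int f_s\Big)^2\right)\leqslant 2\pi k\int f_s^2 .
\end{equation}
We average this inequality over $s$.

The quadratic form $s\mapsto\int f_s$ is positive definite, so it makes $V$ a Euclidean space. Let $s$ be a standard Gaussian vector in $V$, and let $\EE$ denote expectation. A quadratic form $q$ on $V$ with eigenvalues $a_1,\dots,a_m$ is written in a suitable orthonormal basis as $\sum a_j\xi_j^2$. The coordinates $\xi_j$ are independent, with $\EE\,\xi_j^2=1$ and $\EE\,\xi_j^4=3$. Therefore
\begin{equation}
\label{moments}
\EE\, q=\sum a_j,\qquad \EE\, q^2=\Big(\sum a_j\Big)^2+2\sum a_j^2 .
\end{equation}

For the form $q(s)=\int f_s$ all the eigenvalues equal $1$, so
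$$
\EE\int f_s=m,\qquad \EE\Big(\int f_s\Big)^2=m(m+2).
$$
Next, fix $x\neq p$ and a preimage $\tilde x\in\tilde M$. The form $q(s)=f_s(x)$ is a multiple of $(\operatorname{Re}s(\tilde x))^2+(\operatorname{Im}s(\tilde x))^2$, so it has at most two non-zero eigenvalues. Since $2(a_1^2+a_2^2)\geqslant(a_1+a_2)^2$, formula~\eqref{moments} gives $\EE\big(f_s(x)^2\big)\geqslant 2\big(\EE f_s(x)\big)^2$. Integrating in $x$ and applying the Cauchy--Schwarz inequality, we find
$$
I:=\EE\int f_s^2\geqslant 2\int(\EE f_s)^2\geqslant 2\Big(\int\EE f_s\Big)^2=2m^2 .
$$
Taking expectations in~\eqref{poincare} and dividing by $I$, we conclude that
$$
2\pi k\geqslant\lambda_1\left(1-\frac{m(m+2)}{I}\right)\geqslant\lambda_1\,\frac{m-2}{2m}.
$$
As $M$ has unit area, this proves Proposition~\ref{prop}, and with it Theorem~\ref{MainTheorem} and inequality~\eqref{K}.\qed

\begin{remark}
In terms of $n=m-2$, which can be any positive integer with $n+\gamma$ odd, the proposition reads
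$$
\Lambda_1(M,h)\leqslant 2\pi\left(\gamma+3+n+\frac{2(\gamma+1)}{n}\right).
$$
For odd $\gamma$, the choice $n=2$ gives $4\pi(\gamma+3)$, which is half the right-hand side of~\eqref{K}. For large $\gamma$, a choice of $n$ close to $\sqrt{2\gamma}$ gives $2\pi\gamma+O(\sqrt\gamma)$, whereas~\eqref{K} gives $8\pi\gamma+O(1)$.
\end{remark}

\end{document}
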